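\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}
\renewcommand\labelenumi{(\roman{enumi})}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\U}[1]{\ensuremath{\textrm{#1}^{\mathrm{u}}}}
\newcommand{\D}[1]{\ensuremath{\textrm{#1}^{\mathrm{d}}}}
\newcommand{\A}[1]{\ensuremath{\textrm{#1}^{\mathrm{dag}}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\NB}{\operatorname{NB}}

\title{Fine-Grained Reductions Between Directed and Undirected Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agarwal and Ramachandran ordered the $\Ot(mn)$ time path problems by sparsity preserving reductions, with one order for directed graphs and another for undirected graphs. We join the two orders and reverse some of their reductions.

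We reduce all nodes shortest cycles (ANSC) in \emph{weighted} undirected graphs to $\Ot(n)$ distance queries in one undirected graph, and hence to Eccentricities and to APSP. This settles two problems that they left open. We also reduce \emph{directed} minimum weight cycle (MWC) to \emph{undirected} ANSC, Radius, Eccentricities and APSP, and we reduce undirected MWC to directed MWC. All of these reductions are deterministic, run in near-linear time, make one oracle call, and have no dependence on the size of the weights. Thus the hardness that the MWC Conjecture gives for these problems holds already in undirected graphs.

Finally, under randomized reductions that preserve sub-$mn$ running times, directed MWC is equivalent to the second simple shortest path problem, and undirected ANSC is equivalent to directed ANSC and to directed Replacement Paths.
\end{abstract}

\section{Introduction}

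Many path problems on a weighted graph with $n$ vertices and $m$ edges can be solved with about $n$ runs of Dijkstra's algorithm, in $\Ot(mn)$ time. Examples are APSP, minimum weight cycle (MWC), all nodes shortest cycles (ANSC), the second simple shortest path (2-SiSP), Replacement Paths (RP), Radius, Eccentricities (Ecc) and Betweenness Centrality (BC). Most of them are equivalent under sub-cubic reductions~\cite{VW10,RV11,AGV15}. Those reductions create dense graphs, so they say little when $m\ll n^2$.

Agarwal and Ramachandran~\cite{AR18} studied reductions that preserve sparsity. For directed graphs they gave the near-linear time chain
\begin{equation}\label{eq:AR}
\text{MWC}\ \to\ \text{2-SiSP}\ \to\ \text{RP}\ \leftrightarrow\ \text{ANSC}\ \to\ \text{Ecc},
\end{equation}
and reduced 2-SiSP to Radius and to BC. They conjectured that directed MWC has no sub-$mn$ time algorithm (MWCC). For undirected graphs they gave $\Ot(n^2)$ time reductions to APSP from MWC and from unweighted ANSC. They asked for a reduction from weighted ANSC to APSP, and noted that no sparse reduction from undirected ANSC to Ecc was known.

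Lincoln, Vassilevska Williams and Williams~\cite{LVW18} derived hardness for directed MWC from Min-Weight $k$-Clique. They also reduced directed minimum weight $k$-cycle to undirected Radius and APSP. This covers cycles with a constant number $k$ of edges, since the color coding step costs $k^k$. They pointed out that none of the other problems had a sparse reduction back to MWC. Dalirrooyfard, Jin, Vassilevska Williams and Wein~\cite{DJVW22} reduced undirected $n$-pairs shortest paths to undirected ANSC, and remarked that it was unclear how to solve undirected ANSC from distances. Recently Alman and Vassilevska Williams~\cite{AV26} refuted the APSP and Min-Weight $k$-Clique hypotheses. This adds to the interest of reductions with near-linear overhead, which transfer any improved time bound.

In this paper we give the two missing reductions from weighted undirected ANSC, reduce unrestricted directed MWC to undirected problems, and give a reduction from 2-SiSP back to MWC.

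\section{Our Contributions}\label{sec:contr}

Edge weights are nonnegative reals. We charge unit cost for adding, subtracting and comparing weights, and for multiplying or dividing them by $O(\log n)$-bit integers. We assume $m\ge n$, and a time bound $T(m,n)$ applies to all graphs with at most $m$ edges and $n$ vertices. The notation $\Ot$ hides only powers of $\log n$.

The superscripts u, d and dag restrict a problem to undirected, directed and directed acyclic graphs. \emph{Pairs} asks for the distances between at most $n$ given pairs of vertices, and \emph{MinPairs} asks for the smallest of these distances~\cite{DJVW22}. Isolated vertices can be added to accommodate more pairs. APSD is APSP with only the distances as output. The other problems are defined in the Appendix.

\subparagraph*{I. \underline{Sparse Reductions}.}
We use a strict form of the sparse reductions of~\cite{AR18}.

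\begin{definition}
We write $P\lesssim Q$ if $P$ can be solved deterministically in $\Ot(m)$ time with one call to $Q$, on a graph with $\Ot(n)$ vertices and $\Ot(m)$ edges. We write $P\cong Q$ if $P\lesssim Q$ and $Q\lesssim P$.
\end{definition}

This relation is transitive. All of our reductions map integer weights at most $M$ to integer weights at most $Mn^{O(1)}$. Table~\ref{tab} compares our results with earlier ones.

\begin{table}[t]
\small\centering
\begin{tabular}{|l|l|l|}
\hline
{\sc Reduction} & {\sc Prior Results} & {\sc New Results}\\ \hline\hline
\U{ANSC} to \U{APSP} & unweighted, $\Ot(n^2)$ time~\cite{AR18} & any weights, $\Ot(m)$ time, distances only\\ \hline
\U{ANSC} to \U{Ecc} & open~\cite{AR18} & $\Ot(m)$ time, one call\\ \hline
\U{MWC} to \U{APSD} & $\Ot(n^2)$ time, $2\log n\log\rho$ calls~\cite{AR18} & $\Ot(m)$ time, one call, through \D{MWC}\\ \hline
\D{MWC} to \U{Radius} & constant-length cycles~\cite{LVW18} & all cycles, $\Ot(m)$ time, one call\\ \hline
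\D{2-SiSP} to \D{MWC} & open~\cite{LVW18} & preserves sub-$mn$ time\\ \hline
\end{tabular}
\caption{Sparse reductions. Here $\rho$ is the ratio of the largest edge weight to the smallest.}\label{tab}
\end{table}

\subparagraph*{(a) Undirected Graphs.}
Our main result is that shortest cycles through all vertices are exactly as hard as $n$ distance queries, up to polylogarithmic factors.

\begin{theorem}[\textbf{Undirected Graphs}]\label{thm:undir}
In weighted graphs:
\begin{enumerate}
\item $\U{ANSC}\cong\U{Pairs}$.
\item $\U{ANSC}\lesssim\U{Ecc}$, $\U{ANSC}\lesssim\U{APSD}$ and $\U{ANSC}\lesssim\D{ANSC}$.
\item $\U{MWC}\lesssim\D{MWC}$.
\end{enumerate}
\end{theorem}

The direction $\U{Pairs}\lesssim\U{ANSC}$ in (i) is from~\cite{DJVW22}; the converse is new. The reduction to APSD reads only $\Ot(n)$ entries of the distance matrix.

\subparagraph*{(b) Directed Graphs.}
Directed MWC also lies below the undirected problems.

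\begin{theorem}[\textbf{Directed to Undirected}]\label{thm:dir}
In weighted graphs, $\D{MWC}\lesssim Q$ for each $Q$ among \U{ANSC}, \U{Radius}, \U{Ecc} and \U{APSD}. For integer weights at most $M$, \D{MWC} also reduces to \U{BC} and to \U{Pos ANBC} with $O(\log (nM))$ calls. Each call is on a graph with $\Ot(n)$ vertices and $\Ot(m)$ edges, built in $\Ot(m)$ time.
\end{theorem}

Together with \eqref{eq:AR}, the two theorems give a single chain
\[
\U{MWC}\ \lesssim\ \D{MWC}\ \lesssim\ \U{ANSC}\ \lesssim\ \D{ANSC}\ \lesssim\ \D{Ecc}.
\]

\subparagraph*{II. \underline{Conditional Hardness and Equivalences}.}
Following~\cite{AR18}, a time bound is \emph{sub-$mn$} if it is $O(m^\alpha n^\beta)$ for constants with $\alpha+\beta<2$. The next statement is immediate from Theorem~\ref{thm:dir}.

\begin{corollary}
Under MWCC, none of ANSC, Radius and Ecc has a sub-$mn$ time algorithm in undirected graphs. If MWCC holds for polynomially bounded integer weights, the same is true of BC and Pos ANBC.
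\end{corollary}

If we allow a small polynomial overhead, parts of the order collapse.

\begin{theorem}[\textbf{Sub-$mn$ Equivalences}]\label{thm:equiv}
Let $P$ and $Q$ belong to the same one of the following classes:
\begin{enumerate}
\item \D{MWC}, \D{2-SiSP}, \D{MinPairs}, \U{MinPairs};
\item \U{ANSC}, \D{ANSC}, \D{RP}, \D{Pairs}, \U{Pairs}.
\end{enumerate}
For any integer $1\le h\le n$, $P$ can be solved with high probability in $\Ot(mn/h+mh)$ time with one call to $Q$, on a graph with $\Ot(nh)$ vertices and $\Ot(mh)$ edges. Hence, if one problem in a class has a randomized sub-$mn$ time algorithm, then all of them do.
\end{theorem}

In particular, for randomized algorithms MWCC is equivalent to the corresponding conjecture for 2-SiSP.

\medskip\noindent{\bf What Remains Open.}
The ideal statement would be that all problems in \eqref{eq:AR} are equivalent. We do not prove this: we have no reduction from ANSC to MWC, or from Ecc to ANSC. We also do not show that Diameter is MWCC-hard. Finally, the undirected reductions of~\cite{AR18} keep the edge weights unchanged, whereas our reductions to APSD enlarge them. Theirs therefore remain the ones to use with algorithms for small weights.

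\medskip\noindent{\bf Roadmap.}
Sections~\ref{sec:undir} and~\ref{sec:dir} present the reductions for undirected and directed graphs, and Section~\ref{sec:equiv} proves the equivalences. The three main constructions are given in full in Sections~\ref{sec:undirdetails} and~\ref{sec:dirdetails}. Section~\ref{sec:bc} treats betweenness centrality.

\section{Weighted Undirected Graphs: $\U{ANSC}\lesssim\U{Pairs}$}\label{sec:undir}

A closed walk from $v$ can go out, turn around on a small cycle elsewhere, and return the way it came. Such a walk need not contain a cycle through $v$. We will build one graph that rules out these walks for all $v$ at once.

It is convenient to use \emph{mixed} graphs, which have both undirected edges and arcs. A mixed graph is \emph{graded} if its vertices have integer ranks such that the ends of each undirected edge have equal rank and each arc goes to a higher rank. Such ranks can be found by contracting the undirected edges and sorting topologically. Every DAG is graded. The next lemma uses a known device for DAGs (see, e.g., \cite{HJS26}).

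\begin{lemma}\label{lem:graded}
Pairs on graded mixed graphs $\lesssim\U{Pairs}$, and MinPairs on graded mixed graphs $\lesssim\U{MinPairs}$.
\end{lemma}
\begin{proof}
Let the ranks $\phi$ lie in $\{1,\dots,n\}$, and let $B$ exceed the total weight. Give each pair a new source of rank $0$ and a new target of rank $n+1$, attached by zero-weight arcs. Replace each arc $(u,v)$ by an undirected edge of weight $w(u,v)+B(\phi(v)-\phi(u))$, and keep the lightest of any parallel edges. A source-to-target path that respects all arcs gains exactly $B(n+1)$ in weight. Any other such path gains at least $B(n+3)$. So every finite distance grows by exactly $B(n+1)$, and the infinite ones can be recognized.
\end{proof}

A \emph{projection} onto $G$ is a mixed graph $H$ whose vertices are copies of vertices of $G$. Each edge or arc of $H$ is a copy of an edge of $G$, with the same weight and with corresponding ends. A walk of $H$ projects to a walk of $G$, and we say that the latter \emph{lifts} to $H$. The \emph{width} of $H$ is the largest number of copies of one vertex or edge.

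\subparagraph*{Bit-sampling on Edges.}
The following gadget adapts the bit-sampling method of~\cite{AR18}. Let $K$ be an undirected multigraph whose vertices are partitioned into connected \emph{blocks}. Call the edges between blocks \emph{links}, and give them distinct labels of $\lambda=O(\log n)$ bits. Write $f_i$ for bit $i$ of link $f$.

The projection $\NB(K)$ has an undirected copy $Z^{i,b}$ of every block $Z$, for each $1\le i\le\lambda$ and $b\in\{0,1\}$. Let $f$ be a link between $x\in Z$ and $y\in Y$, taken in either order. For all $i,j$ there is an arc from the copy of $x$ in $Z^{i,1-f_i}$ to the copy of $y$ in $Y^{j,f_j}$. Thus $Z^{i,b}$ is entered only by links whose bit $i$ is $b$, and is left only by the other links. So successive links of a walk are always different. Conversely, a walk of $K$ whose successive links differ can be lifted: in each block, choose a bit $i$ on which the entering and leaving links differ.

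\begin{proof}[Proof of Theorem~\ref{thm:undir}(iii)]
Take single vertices as blocks. Then $\NB(G)$ is a directed graph with $O(n\log n)$ vertices and $O(m\log^2n)$ arcs. Every cycle of $G$ lifts to a directed cycle. A directed cycle projects to a closed walk that never reverses an edge immediately, and such a walk contains a cycle of $G$.
\end{proof}

\begin{observation}\label{obs:bridge}
Let $K$ be connected, and take its 2-edge-connected components as blocks. Then $\NB(K)$ is graded. Let $e$ be a bridge with an end $s$ in block $Z$, and call the copies of $s$ in the $Z^{i,e_i}$, $1\le i\le\lambda$, the \emph{ports} of $(e,s)$. No walk from a port uses a copy of $e$. Every simple path of $K-e$ that starts at $s$ lifts to a walk from some port.
\end{observation}
\begin{proof}
The links are the bridges, and they form a tree on the blocks. A walk in a tree whose successive edges differ never revisits a node, so $\NB(K)$ is graded. A walk from a port does not leave $Z$ by $e$ and never returns to $Z$. For the lift, treat $e$ as the link by which the path entered $Z$.
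\end{proof}

\subparagraph*{From Vertices to Edges.}
Give the vertices of $G$ distinct $\lceil\log n\rceil$-bit labels. For each bit position $i$ we form a \emph{split graph} $G_i$. Each vertex $v$ becomes a path $v^0,s_v,t_v,v^1$ of three zero-weight edges, and the middle edge $e_v=s_vt_v$ is \emph{marked}. An edge $uv$ of $G$ now joins $u^a$ and $v^b$, where $a$ is bit $i$ of $v$ and $b$ is bit $i$ of $u$. For a marked edge $e=st$, let $c(e)$ be the distance from $s$ to $t$ when $e$ is deleted.

The weight of a shortest cycle through $v$ is the minimum over $i$ of $c(e_v)$ in $G_i$. Indeed, a cycle through $v$ gives an $s_v$--$t_v$ path in $G_i-e_v$ when the two neighbors of $v$ on it differ in bit $i$. Conversely, a simple path of this kind gives a walk in $G-v$ between two distinct neighbors of $v$, together with their edges to $v$. This contains a cycle through $v$.

\subparagraph*{The Construction.}
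Suppose that $c(e)$ is about $L$. In a cluster around $e$ of radius much smaller than $L$, the edge $e$ is a bridge. So Observation~\ref{obs:bridge} handles the beginning and the end of the path. The middle of the path stays far from $e$, and it meets only polylogarithmically many small clusters. So polylogarithmically many subgraphs of $G$ suffice to keep the middle while deleting $e$. This gives the following lemma.

\begin{lemma}[\textbf{One Scale}]\label{lem:scale}
Let $G=(V,E,w)$ be an undirected loopless multigraph with a set $F$ of marked zero-weight edges. Let $|V|+2|E|\le N=n^{O(1)}$, $\lambda=4\lceil\log N\rceil+1$, $L>0$ and $R=L/(6\lambda)$. In $\Ot(|V|+|E|)$ time we can build a graded projection $H$ of width $\Ot(1)$ and, for each $e=st\in F$, a list of $\Ot(1)$ pairs. Each pair consists of a copy of $s$ and a copy of $t$, and:
\begin{enumerate}
\item No walk between a pair listed for $e$ uses a copy of $e$.
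\item If $L<c(e)\le 2L$, then every simple $s$--$t$ path in $G-e$ of weight at most $c(e)+R$ lifts to a walk between some pair listed for $e$.
\end{enumerate}
\end{lemma}

Trying every $L$ would cost a factor that depends on the weights. We avoid this by letting all scales share a few copies of $G$. The slack $R$ in (ii) is needed for that step.

\begin{lemma}[\textbf{All Scales}]\label{lem:all}
Given a split graph, in $\Ot(m)$ time we can find the marked edges with $c(e)\in\{0,\infty\}$ and build a graded mixed graph $H^*$ with $\Ot(n)$ vertices and $\Ot(m)$ edges and arcs. For each other marked edge $e$ we obtain $\Ot(1)$ pairs whose smallest distance in $H^*$ is $c(e)$.
\end{lemma}

Both lemmas are proved in Section~\ref{sec:undirdetails}. For the opposite direction we recall the construction of~\cite{DJVW22}, in three versions.

\begin{lemma}\label{lem:close}
$\U{Pairs}\lesssim\U{ANSC}$, $\D{Pairs}\lesssim\D{ANSC}$ and $\A{MinPairs}\lesssim\D{MWC}$.
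\end{lemma}
\begin{proof}
We may assume $s_i\ne t_i$ for every pair. Let $B$ exceed the total weight. For each pair add a vertex $z_i$ and edges (or arcs) $t_iz_i$ and $z_is_i$ of weight $B$. A cycle through two new vertices has weight at least $4B$. The shortest cycle whose only new vertex is $z_i$ has weight $2B+d(s_i,t_i)$, which is less than $3B$ if it is finite. If the input is acyclic, then every cycle contains a new vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:undir}(i),(ii)]
Apply Lemma~\ref{lem:all} to each $G_i$, take the disjoint union, and apply Lemma~\ref{lem:graded}. This shows $\U{ANSC}\lesssim\U{Pairs}$, and Lemma~\ref{lem:close} gives the converse. Clearly $\U{Pairs}\lesssim\U{APSD}$ and $\U{Pairs}\lesssim\D{Pairs}$. Part (ii) now follows from Lemma~\ref{lem:close} and Lemma~\ref{lem:radius} below.
\end{proof}

\section{Weighted Directed Graphs: $\D{MWC}\lesssim\U{Radius}$}\label{sec:dir}

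Lemma~\ref{lem:graded} removes directions from a DAG, so we look for a DAG that contains a minimum weight cycle as a path. The usual layered graph needs one copy of $G$ for each edge of the cycle. We use the fact that $G$ has no cycle lighter than the one we seek.

Let $\vol(v)=m/n+\deg(v)$, where the degree counts incoming and outgoing edges. The volume of a set or sequence of vertices is the sum of their volumes, counted with repetition.

\begin{lemma}\label{lem:seq}
Let $\Delta>0$, and let $G$ be a directed graph with no cycle of weight at most $\Delta$. In $\Ot(m)$ time we can compute a sequence of vertices of volume $\Ot(m)$ that contains, as a subsequence, every simple path of weight at most $2\Delta$.
\end{lemma}

This is essentially the path cover construction of Haeupler, Jiang and Saranurak~\cite{HJS25} (see also Li~\cite{Li25}), specialized to graphs without short cycles. We prove it in Section~\ref{sec:dirdetails}, since we need real weights and a bound on the number of vertices.

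\begin{lemma}\label{lem:dag}
$\D{MWC}\cong\A{MinPairs}$.
\end{lemma}
\begin{proof}
One direction is in Lemma~\ref{lem:close}. For the other, assume that $G$ has a cycle, and let $g$ be the minimum cycle weight. By binary search over the sorted weights, find the least $\beta$ such that the edges of weight at most $\beta$ contain a cycle. Then $\beta\le g\le n\beta$, so we may assume $\beta>0$. One of the $O(\log n)$ values $\Delta=\beta/2,\beta,2\beta,\dots$ below $n\beta$ satisfies $\Delta<g\le2\Delta$. Run Lemma~\ref{lem:seq} for each value, abandoning any run that exceeds the time or volume bound. Let $\sigma$ be the concatenation of the resulting sequences.

The DAG has a vertex for each position of $\sigma$, and a source $s_v$ and a target $t_v$ for each $v\in V$. Each edge $(u,v)$ gives the following arcs of weight $w(u,v)$, whenever their ends exist:
\begin{itemize}
\item from $s_u$ to the first occurrence of $v$;
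\item from each occurrence of $u$ to the next occurrence of $v$;
\item from each occurrence of $u$ to $t_v$.
\end{itemize}
There are at most $m+2\vol(\sigma)=\Ot(m)$ arcs, and $\sigma$ has at most $\vol(\sigma)\,n/m=\Ot(n)$ positions.

A path from $s_v$ to $t_v$ projects to a nonempty closed walk, so it has weight at least $g$. If $v_0,v_1,\dots,v_k$ is a minimum weight cycle, then $v_1,\dots,v_k$ is a subsequence of $\sigma$. Matching it greedily from the left gives a path of weight $g$ from $s_{v_0}$ to $t_{v_0}$. Hence $g=\min_v d(s_v,t_v)$.
\end{proof}

The last step uses the bit-encoding gadget of~\cite{AGV15}, which also appears in~\cite{AR18,LVW18}.

\begin{lemma}\label{lem:radius}
$\U{Pairs}\lesssim\U{Ecc}$ and $\U{MinPairs}\lesssim\U{Radius}$.
\end{lemma}
\begin{proof}
Let the input be a graph $H$ with pairs $(s_i,t_i)$ for $0\le i<k$, where we may assume $k\ge2$. Make $H$ connected by adding a vertex joined to all others by edges heavier than the total weight. Infinite distances remain recognizable. Let $d_i=d_H(s_i,t_i)$, and let $\Lambda$ be one more than the new total weight. All further edges have weight $\Lambda$.

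Form $H^+$ by adding vertices $x_i$ and $y_i$ for each $i$, a vertex $X$, and vertices $c_{r,b}$ for $1\le r\le\lceil\log k\rceil$ and $b\in\{0,1\}$. Let $i_r$ be bit $r$ of $i$. Join $x_i$ to $s_i$, to $X$ and to every $c_{r,i_r}$. Join $y_i$ to $t_i$ and to every $c_{r,1-i_r}$. For $i\ne j$ we have $d(x_i,y_j)=2\Lambda$. Since $x_i$ and $y_i$ have no common new neighbor, $d(x_i,y_i)=2\Lambda+d_i<3\Lambda$.

Now add a vertex $A$ adjacent to every $x_i$ and every $c_{r,b}$, and a vertex $B$ adjacent only to $X$. The distances just computed do not change. Every vertex other than $y_i$ is within $2\Lambda$ of $x_i$, so $x_i$ has eccentricity $2\Lambda+d_i$. The vertices $X$ and $B$ are at distance at least $3\Lambda$ from $y_0$. All remaining vertices, other than the $x_i$, are at distance at least $3\Lambda$ from $B$. So the radius is $2\Lambda+\min_i d_i$.
\end{proof}

By Lemmas~\ref{lem:dag} and~\ref{lem:graded}, $\D{MWC}\lesssim\U{MinPairs}\lesssim\U{Pairs}$. With Lemmas~\ref{lem:close} and~\ref{lem:radius}, this proves the first sentence of Theorem~\ref{thm:dir}. The rest is proved in Section~\ref{sec:bc}.

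\section{Equivalences Under Sub-$mn$ Reductions}\label{sec:equiv}

We first show that the directed problems are special cases of Pairs and MinPairs. The graph below is a variant of the one used for RP in~\cite{AR18}.

\begin{lemma}\label{lem:rp}
$\D{RP}\lesssim\D{Pairs}$ and $\D{2-SiSP}\lesssim\D{MinPairs}$.
\end{lemma}
\begin{proof}
Let $P=v_0,\dots,v_l$ be the shortest path from $s$ to $t$. Delete the edges of $P$, and add vertices $a_j,b_j$ for $0\le j<l$. Add an arc $(a_j,v_j)$ of weight $d_G(s,v_j)$ and an arc $(v_{j+1},b_j)$ of weight $d_G(v_{j+1},t)$. For $j\ge1$ add zero-weight arcs $(a_j,a_{j-1})$ and $(b_j,b_{j-1})$. Then
\[
d(a_j,b_j)=\min_{p\le j<q}\ \bigl(d_G(s,v_p)+d_{G-E(P)}(v_p,v_q)+d_G(v_q,t)\bigr).
\]
Each term is the weight of an $s$--$t$ walk that avoids $(v_j,v_{j+1})$. Conversely, take a simple $s$--$t$ path that avoids this edge. Let $v_p$ be its last vertex with $p\le j$, and let $v_q$ be its next vertex on $P$. The subpath between them uses no edge of $P$. So $d(a_j,b_j)$ is the replacement distance for $(v_j,v_{j+1})$. The answer to 2-SiSP is the smallest replacement distance.
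\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
We use the linear time reductions $\D{MWC}\lesssim\D{2-SiSP}$ and $\D{ANSC}\lesssim\D{RP}$ of~\cite{AR18}. By these, Lemma~\ref{lem:rp} and Theorem~\ref{thm:undir}, every $P$ in class (i) satisfies $P\lesssim\D{MinPairs}$, and every $P$ in class (ii) satisfies $P\lesssim\D{Pairs}$. By the same two reductions and Lemmas~\ref{lem:graded} and~\ref{lem:close}, every $Q$ in class (i) satisfies $\A{MinPairs}\lesssim Q$, and every $Q$ in class (ii) satisfies $\A{Pairs}\lesssim Q$.

It remains to pass from directed graphs to DAGs. We separate long paths from short ones by sampling, as in~\cite{UY91,RZ12}. Sample $\lceil 3(n/h)\ln n\rceil$ vertices, and run Dijkstra's algorithm to and from each. This gives the best path through a sampled vertex for every pair, in $\Ot(mn/h)$ time. With probability at least $1-n^{-2}$, it gives the correct distance for all pairs that have a simple shortest path with more than $h$ edges.

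For the other pairs take $h+1$ layers, each a copy of $V$. Between consecutive layers, place a copy of every edge and a zero-weight arc from each vertex to its next copy. Ask for the distance from $s_i$ in the first layer to $t_i$ in the last. Neither method underestimates a distance, so the smaller answer is correct. This holds for both Pairs and MinPairs.

Finally, a sub-$mn$ bound for $Q$ can be written as $O((m/n)^\alpha n^{2-\epsilon})$ with $0<\epsilon\le1$. With $h=\lceil n^{\epsilon/3}\rceil$, the time for $P$ is $\Ot\bigl((m/n)^{\max(\alpha,1)}n^{2-\epsilon/3}\bigr)$, which is sub-$mn$.
\end{proof}

\section{Reduction Details for Undirected Graphs}\label{sec:undirdetails}

Let $G_{\le\theta}$ be the spanning subgraph of $G$ formed by the edges of weight at most $\theta$. Let $B(v,r)$ be the set of vertices within distance $r$ of $v$. We use sparse neighborhood covers~\cite{AP90,ABCP98}, and we include a proof of the version that we need.

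\begin{lemma}\label{lem:cover}
Let $G,N,\lambda$ be as in Lemma~\ref{lem:scale}, and let $r>0$. In $\Ot(|V|+|E|)$ time we can compute a family of at most $|V|$ connected induced subgraphs, called \emph{clusters}, and a \emph{home} cluster $K(v)\supseteq B(v,r)$ for each vertex $v$. Each cluster has radius at most $\lambda r$ in its own metric, and each vertex lies in at most $\lambda$ clusters.
\end{lemma}
\begin{proof}
Let $\nu(S)=\sum_{v\in S}(1+\deg v)$. We work in phases. A phase starts with $U=V$ and with $W$ equal to the set of vertices that have no home. It maintains that $B(x,r)\subseteq U$ for every $x\in W$.

While $W$ is nonempty, pick $a\in W$ and let $B_j$ be the ball of radius $jr$ around $a$ in $G[U]$. Find the least even $j\ge0$ such that
\[
\nu(B_{j+2})\le2\nu(B_j)\qquad\text{and}\qquad|B_{j+2}\cap W|\le2|B_j\cap W|.
\]
Each failure doubles one of two quantities that lie in $[1,N]$, so $j+1\le\lambda$. Make $G[B_{j+1}]$ a cluster, and make it the home of every $x\in B_j\cap W$. It contains $B(x,r)$ by the invariant. Then remove $B_{j+1}$ from $U$ and $B_{j+2}$ from $W$. The invariant persists, because a vertex of $W$ whose $r$-ball meets $B_{j+1}$ lies in $B_{j+2}$.

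The clusters of one phase are disjoint, and at least half of the initial set $W$ receives a home. So there are at most $\lambda$ phases. Each search costs $\Ot(\nu(B_{j+2}))=\Ot(\nu(B_j))$, which we charge to the removed set $B_j$.
\end{proof}

\subsection{One Scale}

The coloring below is a sparse partition in the sense of~\cite{JLNRS05}. Deleting edges by hashing is in the spirit of replacement path coverings~\cite{WY13,KP21}. The size of those coverings grows with the number of edges on the path. Here only the number of colors on the path matters.

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
For each marked edge $e=st$ we fix which end is $s$.

\smallskip\emph{Coarse clusters.}
Apply Lemma~\ref{lem:cover} to $G_{\le2R}$ with radius $2R$, and write $K(v)$ for the home of $v$. Let $A$ be the disjoint union of the graphs $\NB(K)$ over all clusters $K$, with 2-edge-connected components as blocks. Let $A^{\rm rev}$ be $A$ with its arcs reversed.

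\smallskip\emph{Colors.}
Apply Lemma~\ref{lem:cover} to $G$ with radius $r=R/(2\lambda)$. Let the color $\chi(v)\in\{1,\dots,N\}$ be the index of the home of $v$ in this second cover. Vertices of equal color are within distance $2\lambda r=R$ of each other. A ball $B(u,r)$ meets at most $\lambda$ colors, since $u$ lies in the home of each of its vertices. A path of weight at most $3L$ splits greedily into at most $3L/r+1=36\lambda^2+1$ vertex-disjoint subpaths of weight at most $r$. So it meets at most $k=\lambda(36\lambda^2+1)$ colors.

\smallskip\emph{The graph $H$.}
For each $p$ among the first $k\lceil\log N\rceil+1$ primes and each residue $z$ modulo $p$, let
\[
F_{p,z}=\{st\in F:\ \chi(s)\equiv z\pmod p\}.
\]
The graph $H_{p,z}$ has three parts, in this order: a copy of $A$, a copy of $G-F_{p,z}$, and a copy of $A^{\rm rev}$. For each unmarked edge $xy$, taken in either order, add an arc from every copy of $x$ to every copy of $y$ in a later part. Let $H$ be the disjoint union of the $H_{p,z}$. It is graded. Since all the primes are $\Ot(1)$, it has width $\Ot(1)$ and can be built in the stated time.

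Suppose that $e=st\in F_{p,z}$ is a bridge of $K(s)$. In $H_{p,z}$ we list for $e$ every pair formed by a port of $(e,s)$ in the first part and a port of $(e,t)$ in the last part. Both ports are taken in the gadget of $K(s)$.

\smallskip\emph{Proof of (i).}
A walk between a listed pair avoids $e$ in the first part, by Observation~\ref{obs:bridge}. The same observation, applied to the reversed walk, shows that it avoids $e$ in the last part. The middle part has no copy of $e$, and the arcs between parts are unmarked.

\smallskip\emph{Proof of (ii).}
Let $L<c(e)\le2L$. The cluster $K(s)$ contains $e$. If $e$ were not a bridge of $K(s)$, it would lie on a fundamental cycle of a shortest path tree from the center. That cycle has weight at most $4\lambda R+2R\le L$, contradicting $c(e)>L$. So $e$ is a bridge.

Let $P$ be a simple $s$--$t$ path in $G-e$ with $w(P)\le c(e)+R\le3L$. For a vertex $x$ on $P$, let $\alpha(x)$ and $\alpha'(x)$ be the weights of the subpaths from $s$ to $x$ and from $x$ to $t$. Let $P_1$ be the prefix on which $\alpha\le2R$, and let $P_3$ be the suffix on which $\alpha'\le2R$. They are disjoint because $w(P)>L>4R$. Let $P_2$ be the possibly empty subpath on the remaining vertices. The edges that join these pieces have positive weight, so they are unmarked.

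Both $P_1$ and $P_3$ lie in $K(s)$, since $s$ and $t$ have the same balls in $G_{\le 2R}$. By Observation~\ref{obs:bridge}, $P_1$ lifts to a walk in $A$ from a port of $(e,s)$, and $P_3$ lifts to a walk in $A^{\rm rev}$ to a port of $(e,t)$.

For $x$ on $P_2$ we have
\[
d_{G-e}(s,x)\ \ge\ c(e)-\alpha'(x)\ \ge\ \alpha(x)-R\ >\ R,
\]
and likewise $d_{G-e}(t,x)>R$. Hence $d_G(s,x)>R$, and so $\chi(x)\ne\chi(s)$. The differences $\chi(x)-\chi(s)$ for $x$ on $P_2$ take at most $k$ values. Each value is nonzero and has at most $\log N$ prime factors. So one of our primes $p$ divides none of them. For $z=\chi(s)\bmod p$, the set $F_{p,z}$ contains $e$ and contains no edge of $P_2$. Thus $P_2$ lifts to the middle part of $H_{p,z}$, and the three lifts join to form a lift of $P$.
\end{proof}

\subsection{All Scales}

Contracting very light edges and discarding very heavy ones is a standard way to remove a dependence on the weights (e.g., \cite{KS97}), but it only approximates distances. At each scale we contract just one component, and we restore its exact distances through a shared copy of $G$.

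\begin{proof}[Proof of Lemma~\ref{lem:all}]
Let $G$ be the split graph, with $n$ vertices and $m$ edges. Fix $N=n+2m$ and the corresponding $\lambda$ throughout.

\smallskip\emph{Bottlenecks.}
For an edge $f$, let $\beta(f)$ be the least $\theta$ such that $f$ lies on a cycle of $G_{\le\theta}$, or $\infty$ if there is none. Take a minimum spanning forest. For a non-forest edge, $\beta(f)=w(f)$. For a forest edge, $\beta(f)$ is the least weight of a non-forest edge whose fundamental cycle contains $f$. These values can be computed in $\Ot(m)$ time~\cite{Tar79}. A marked edge satisfies $\beta(e)\le c(e)\le n\beta(e)$, which identifies the cases $c(e)\in\{0,\infty\}$.

Call the 2-edge-connected components of $G_{\le\theta}$ the \emph{$\theta$-components}. They are the connected components formed by the edges with $\beta(f)\le\theta$. We store the binary merge tree of these components as $\theta$ grows, with their sizes.

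Group the remaining marked edges as follows. Let $b$ be their smallest $\beta$-value, put those with $\beta(e)\in[b,2b)$ into a group $F_b$, and repeat. Successive values of $b$ differ by a factor of at least 2. For each group put
\[
b^-=\frac{b}{12\lambda n},\qquad b^+=2nb.
\]

\smallskip\emph{Instances.}
Let $Z$ be a $b^+$-component that contains an edge of $F_b$. Its \emph{children} are the $b^-$-components inside it. An end of an edge $e\in F_b$ is a child by itself, because it has degree two and $\beta(e)>b^-$. So we can choose a child $Q$ with the most vertices that contains no end of an edge of $F_b$. (If all children are single vertices, choose one of the form $v^0$.) Call the vertices of $Z\setminus Q$ \emph{light} for $b$.

Let $G_Z$ be $G[Z]$ with $Q$ contracted to a vertex $q$. We delete loops, keep parallel edges, and mark only the edges of $F_b$. For each $L=b/2,b,2b,\dots$ below $b^+$, apply Lemma~\ref{lem:scale} to $G_Z$. Call the result $H_I$, where $I=(b,Z,L)$.

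We bound the total size. If $v$ is light for $b$, then its $b^+$-component has at least twice as many vertices as its $b^-$-component. The ranges $[b^-,b^+]$ of two groups are disjoint once the groups are $\Omega(\log n)$ apart in the order, for a large enough constant. Hence $v$ is light for $O(\log^2n)$ groups. Every edge of $G_Z$ has a light end, so the graphs $G_Z$ have $\Ot(n)$ vertices and $\Ot(m)$ edges in total. They can also be built in $\Ot(m)$ time. Descending the merge tree from $Z$ lists its children in time linear in their number. We then list only the light vertices and scan their edges.

\smallskip\emph{Distances in $Q$.}
For $x,y\in Q$ and $e\in F_b$, we claim that
\begin{equation}\label{eq:Q}
d_G(x,y)=d_{G-e}(x,y)\le nb^-=\frac{b}{12\lambda}.
\end{equation}
There is an $x$--$y$ path inside $Q$ whose edges have weight at most $b^-$. It avoids $e$ and gives the upper bound. If a simple shortest $x$--$y$ path used $e$, the two paths would contain a cycle through $e$ with all weights below $b$. This contradicts $\beta(e)\ge b$.

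\smallskip\emph{The graph $H^*$.}
Let $\kappa=\Ot(1)$ bound the width of every $H_I$, and number the copies of $q$ in $H_I$ as $q_1,q_2,\dots$. The graph $H^*$ contains $\kappa$ undirected copies $G^{(1)},\dots,G^{(\kappa)}$ of $G$, which are shared by all instances. For each $I$ it also contains two \emph{sheets} $H_I^1$ and $H_I^2$. Each sheet is $H_I$ with the copies of $q$ removed.

Consider an edge or arc of $H_I$ between $u$ and $q_j$. It is a copy of an edge of $G$ that has one end $x$ in $Q$. If it can be traversed toward $q_j$, add an arc of the same weight from $u$ in $H_I^1$ to $x$ in $G^{(j)}$. If it can be traversed away from $q_j$, add an arc of the same weight from $x$ in $G^{(j)}$ to $u$ in $H_I^2$. For each pair $(u,v)$ listed for $e$ in $H_I$, list $(u^1,v^1)$ and $(u^1,v^2)$, where the superscript gives the sheet. Ordering the first sheets before the shared copies, and those before the second sheets, shows that $H^*$ is graded. Its size is as claimed.

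\smallskip\emph{No listed distance is below $c(e)$.}
A walk from $u^1$ to $v^1$ stays in $H_I^1$. By Lemma~\ref{lem:scale}(i), it projects to an $s$--$t$ walk in $G-e$. A walk from $u^1$ to $v^2$ passes from $H^1_I$ through a single $G^{(j)}$ to $H^2_I$. It enters $G^{(j)}$ at some $x\in Q$ and leaves at some $y\in Q$. Collapsing this portion to $q_j$ gives a $u$--$v$ walk in $H_I$, so the other portions avoid $e$. By \eqref{eq:Q}, the portion in $G^{(j)}$ has weight at least $d_{G-e}(x,y)$. In both cases the total weight is at least $c(e)$.

\smallskip\emph{Some listed distance is at most $c(e)$.}
Let $e\in F_b$, and let $P$ be a simple shortest $s$--$t$ path in $G-e$. Since $c(e)<b^+$, the cycle $P+e$ lies in one $b^+$-component $Z$. If $P$ meets $Q$, let $x$ and $y$ be its first and last vertices in $Q$, and delete the portion between them. In either case we obtain a simple $s$--$t$ path $P'$ in $G_Z-e$ with $w(P')\le c(e)$.

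Let $c'$ be the distance from $s$ to $t$ in $G_Z-e$. A simple path visits $q$ at most once, so \eqref{eq:Q} gives
\[
b/2\ <\ c(e)-\frac b{12\lambda}\ \le\ c'\ \le\ c(e)\ <\ b^+.
\]
Hence one of our values $L$ satisfies $L<c'\le2L$. For this value $R\ge b/(12\lambda)$, so $w(P')\le c'+R$. By Lemma~\ref{lem:scale}(ii), $P'$ lifts to a walk in $H_I$ between a listed pair $(u,v)$.

If $P$ misses $Q$, this is a walk from $u^1$ to $v^1$ of weight $c(e)$. Otherwise the lift visits exactly one copy $q_j$ of $q$, and visits it once. Follow the lift in $H_I^1$ until it reaches $x$ in $G^{(j)}$. Then follow $P$ from $x$ to $y$ in $G^{(j)}$, and finish the lift in $H_I^2$. This walk from $u^1$ to $v^2$ has weight $c(e)$.
\end{proof}

\section{Reduction Details for Directed Graphs}\label{sec:dirdetails}

\begin{proof}[Proof of Lemma~\ref{lem:seq}]
Note that $\vol(V)=3m$ and $\vol(v)\ge1$. Let $\mu=\lceil\log 3m\rceil$ and $\ell=\Delta/(2\mu^2+2)$. For $U\subseteq V$ we define a sequence $\sigma(U)$ that contains every simple path of $G[U]$ of weight at most $\ell$. A simple path of weight at most $2\Delta$ splits greedily into at most $4\mu^2+5$ such paths. So it suffices to output that many copies of $\sigma(V)$.

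\smallskip\emph{Construction.}
The sequence $\sigma(\emptyset)$ is empty. Otherwise pick a pivot $v\in U$. Let $X^+_j$ be the set of vertices of $U\setminus\{v\}$ at distance at most $j\ell$ from $v$ in $G[U]$. Take the least $j\ge0$ with
\[
\vol(X^+_{j+1})\le(1+1/\mu)\vol(X^+_j).
\]
Since $(1+1/\mu)^{\mu^2}\ge2^\mu\ge3m$, we have $j\le\mu^2$. Put $I^+=X^+_j$ and $O^+=X^+_{j+1}$. Define $I^-$ and $O^-$ in the same way, using distances to $v$.

Both searches have radius at most $\Delta/2$. As $G$ has no cycle of weight at most $\Delta$, the sets $O^+$ and $O^-$ are disjoint. Let $O$ be the one of smaller volume, and let $I$ be its inner set. Then $\vol(O)\le\vol(U)/2$. With $U'=U\setminus(I\cup\{v\})$, define
\[
\sigma(U)=\begin{cases}\sigma(U'),\ v,\ \sigma(O)&\text{for the search from $v$,}\\ \sigma(O),\ v,\ \sigma(U')&\text{for the search to $v$.}\end{cases}
\]

\smallskip\emph{Correctness.}
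Consider the first case; the second is symmetric. Let $P$ be a simple path in $G[U]$ of weight at most $\ell$. If $P$ avoids $I\cup\{v\}$, it is a subsequence of $\sigma(U')$ by induction. Otherwise let $x$ be its first vertex in $I\cup\{v\}$. All later vertices are within distance $(j+1)\ell$ of $v$. None of them equals $v$: if $x=v$ this holds because $P$ is simple, and if $x\ne v$ it holds because $G$ has no cycle of weight at most $\Delta$. So $P$ consists of a path in $U'$, then possibly $v$, then a path in $O$, where either path may be empty. By induction it is a subsequence of $\sigma(U)$.

\smallskip\emph{Size and time.}
Run both searches with Dijkstra's algorithm under a common budget on the explored volume, and double the budget until one of them finishes. This finds $O$ in $\Ot(\vol(v)+\vol(O))$ time.

Regard the call on $U'$ as staying at the current level, and the call on $O$ as going one level deeper. When a set $U$ enters a level, its successive pivots and inner sets are disjoint. So the sets that it sends to the next level have total volume at most $(1+1/\mu)\vol(U)$, and each has volume at most $\vol(U)/2$. There are therefore at most $\mu+1$ nonempty levels, each of total volume at most $(1+1/\mu)^\mu\cdot3m<9m$. Hence $\vol(\sigma(V))=O(m\log n)$, and the total time is $\Ot(m)$.
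\end{proof}

\section{Betweenness Centrality: Reductions}\label{sec:bc}

Since $\D{MWC}\lesssim\U{MinPairs}$, the following lemma completes the proof of Theorem~\ref{thm:dir}. As in~\cite{AGV15,AR18}, we use binary search on the weight of a bypass.

\begin{lemma}
For integer weights at most $M$, \U{MinPairs} reduces to \U{BC}, and \U{Pairs} reduces to \U{Pos ANBC}. Each reduction makes $O(\log(nM))$ calls on graphs with $\Ot(n)$ vertices and $\Ot(m)$ edges, built in $\Ot(m)$ time each.
\end{lemma}
\begin{proof}
We use $H$, $H^+$, $\Lambda$ and $d_i$ from the proof of Lemma~\ref{lem:radius}. Thresholds range over $\{\frac12,\frac32,\dots,\Lambda-\frac12\}$. Multiplying all weights by 4 makes them integers.

For BC, add to $H^+$ a vertex $Y$ joined to every $y_i$ by an edge of weight $\Lambda$. For a threshold $q$, add a vertex $z$ joined to every $x_i$ and $y_i$ by an edge of weight $\Lambda+q/2$. Any two neighbors of $z$ are within distance $2\Lambda$, except for the pairs $\{x_i,y_i\}$. So a shortest path with $z$ in its interior contains a subpath $x_i,z,y_i$, and then $q<d_i$.

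Such a shortest path has no other edge. Indeed, every neighbor of $y_i$ is within $3\Lambda$ of $x_i$. This is clear for $t_i$. The vertex $Y$ is reached through some $y_j$ with $j\ne i$. Each $c_{r,b}$ is adjacent to some $x_j$, so it is reached through $X$. Symmetrically, every neighbor of $x_i$ is within $3\Lambda$ of $y_i$. But extending $x_i,z,y_i$ by an edge gives weight $3\Lambda+q$.

Conversely, if $q<d_i$ then $x_i,z,y_i$ is the unique shortest path between its ends. Hence $BC(z)=|\{i:d_i>q\}|$, regardless of how ties between other shortest paths are treated. Binary search on $q$ finds $\min_id_i$.

For Pos ANBC, add to $H$ only the edges $x_is_i$ and $y_it_i$ of weight $\Lambda$, and for each $i$ a vertex $z_i$ joined to $x_i$ and $y_i$ by edges of weight $\Lambda+q_i/2$. The shortest $x_i$--$y_i$ path that avoids $z_i$ has weight $2\Lambda+d_i$. So $BC(z_i)>0$ if and only if $q_i<d_i$. We run the binary searches for all $i$ simultaneously.
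\end{proof}

\appendix
\section{Definitions of Graph Problems}

For each path or cycle problem, the output is the weight of the path or cycle. Input graphs are simple, and cycles in undirected input graphs have at least three edges.

\begin{description}
\item[APSD, APSP.] APSD asks for all pairwise distances. APSP also asks for the last edge of a shortest path for each pair.
\item[MWC, ANSC.] MWC asks for a lightest cycle. ANSC asks for a lightest cycle through each vertex.
\item[RP, 2-SiSP.] Let $P$ be a shortest $s$--$t$ path. RP asks for $d_{G-e}(s,t)$ for each edge $e$ of $P$. 2-SiSP asks for a lightest simple $s$--$t$ path other than $P$.
\item[Ecc, Radius, Diameter.] Ecc asks for $\max_y d(x,y)$ for each $x$. Radius and Diameter ask for the smallest and the largest of these values.
\item[BC, Pos ANBC.] In an undirected graph, $BC(v)$ is the sum, over unordered pairs of other vertices, of the fraction of their shortest paths that pass through $v$. BC asks for this value at one given vertex. Pos ANBC asks, for each vertex, whether it is positive.
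\end{description}

\end{document}
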